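# The F. and M. Riesz theorem on fractal boundaries via harmonic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a bounded two-sided NTA domain. We prove that a Clifford-valued measure on $\partial\Omega$ whose Cauchy transform vanishes outside $\overline\Omega$ is absolutely continuous with respect to harmonic measure. Its density belongs to the atomic Hardy space of that measure. The boundary need not be rectifiable or flat, and it need not have finite area. The proof uses the Doob transform by the Green function.

The consequences include a maximal theorem for harmonic gradients, a formula for the perimeter in terms of harmonic measure, and a Rudin–Carleson theorem. We also construct a one-sided NTA domain in which absolute continuity fails.

## 1. Introduction and statement of main results

### 1.1. Background

The theorem of F. and M. Riesz [RR] is one of the starting points of Hardy space theory. It says that a complex measure on the unit circle whose Cauchy transform vanishes outside the closed disc is absolutely continuous, with density in $H^1$. In the plane the smoothness of the boundary is irrelevant once arc length is replaced by harmonic measure: absolute continuity then holds on every Jordan curve, see [Bi1, GW].

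In $\mathbb R^d$ the part of holomorphic functions is played by gradients of harmonic functions or, more generally, by monogenic functions. Stein and Weiss [SW] proved the corresponding theorem in the half-space, using the subharmonicity of a power $|G|^q$ with $q<1$. Hardy spaces of harmonic gradients were later studied on $C^1$ domains by Fabes and Kenig [FK], and on Lipschitz domains, in terms of nontangential maximal functions, by Dahlberg and Kenig [DK]. The closest recent work is that of D. Mitrea, I. Mitrea and M. Mitrea [MMM], who characterise $H^1$ by Riesz transforms on Ahlfors regular boundaries with small oscillations. All these results refer to surface measure.

The aim of this paper is to decide whether the planar theorem, with harmonic measure and without rectifiability, holds for $d\ge3$. To our knowledge this has not been known for any class of fractal boundaries. The planar proofs use conformal maps or the fact that holomorphic functions form an algebra, and neither is available. Moreover, harmonic measure may have dimension larger or smaller than $d-1$, see [W, LVV]. We answer the question for the nontangentially accessible (NTA) domains of Jerison and Kenig [JK]. The theorem holds when the exterior is NTA as well, and it can fail otherwise.

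Our starting point is an idea of Preisner, Sikora and Yan [PSY]. They describe the Hardy space of an operator with a positive harmonic function $h$ by applying the Doob transform $f\mapsto f/h$. The underlying measure changes, and cancellation against constants becomes cancellation against $h$. We take for $h$ the Green function, whose boundary flux is harmonic measure $\omega$, and we measure the oscillation of a boundary measure modulo multiples of $\omega$. With this normalisation the main estimate, Proposition 3.1, has no error term coming from the roughness of the boundary.

Two further ideas are borrowed. The control of one component of a vector by the orthogonal components goes back to Janson [Ja] and Uchiyama [U]. The reflection of polynomials across the boundary follows Jones [Jo].

### 1.2. Assumptions and main results

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a bounded domain, normalised to have diameter 1. Put
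$$\Gamma=\partial\Omega,\qquad \Omega^-=\mathbb R^d\setminus\overline\Omega,\qquad \rho(X)=\operatorname{dist}(X,\Gamma).$$
We consider the following assumptions.

**(H1)** There is $M\ge2$ such that, for $x\in\Gamma$ and $0<r\le1$, each of $\Omega\cap B(x,r)$ and $\Omega^-\cap B(x,r)$ contains a ball of radius $r/M$.

**(H2)** For each $\lambda\ge1$ there is $C_\lambda$ with the following property. Any $X,Y\in\Omega$ with $\rho(X),\rho(Y)\ge t$ and $|X-Y|\le\lambda t$ are joined in $\Omega$ by a curve of length at most $C_\lambda t$ on which $\rho\ge t/C_\lambda$.

**(H3)** The condition in (H2) holds for $\Omega^-$.

The first two assumptions say that $\Omega$ is NTA, and all three say that it is two-sided NTA. Fix $X_0\in\Omega$ with $\rho(X_0)\ge1/M$. Let $\omega=\omega^{X_0}$ be harmonic measure, let $g$ be the Green function with pole $X_0$, and set $h=\min(g,1)$.

#### 1.2.1. Analytic measures and atoms

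Let $\mathcal H\neq\{0\}$ be a finite-dimensional real Hilbert space with skew-adjoint operators $e_1,\dots,e_d$ such that $e_ie_j+e_je_i=-2\delta_{ij}$. The Dirac operator $D=\sum e_j\partial_j$ satisfies $D^2=-\Delta$, and a function $G$ is *monogenic* if $DG=0$. For example, if $\mathcal H$ is the Clifford algebra and $U$ is harmonic, then $\sum(\partial_jU)e_j$ is monogenic.

Let $E$ be the Newtonian kernel, $-\Delta E=\delta_0$, and let $\mathcal C=DE$. The Cauchy transform of an $\mathcal H$-valued measure $F$ is $\mathcal CF=\mathcal C*F$. We write $\|F\|$ for the total variation of $F$.

**Definition 1.1.** A finite $\mathcal H$-valued Borel measure $F$ on $\Gamma$ is *analytic* if $\mathcal CF=0$ in $\Omega^-$.

**Definition 1.2.** A function $a:\Gamma\to\mathcal H$ is an *atom* if, for some ball $B$ centred on $\Gamma$,
$$\operatorname{supp}a\subseteq B,\qquad \|a\|_{L^2(\omega)}\le\omega(B)^{-1/2},\qquad \int a\,d\omega=0 .$$
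The space $H^1_{at}(\omega)$ consists of the sums $\sum\lambda_ja_j$ of atoms with $\sum|\lambda_j|<\infty$. Its norm is the infimum of $\sum|\lambda_j|$, see [CW].

#### 1.2.2. Main results

**Theorem A.** *Assume (H1)–(H3). Every analytic measure has the form $F=\theta\,\omega$ with*
$$\|\theta\|_{H^1_{at}(\omega)}\simeq\|F\| .$$
*A Borel set $S\subseteq\Gamma$ satisfies $|F|(S)=0$ for all analytic $F$ if and only if $\omega(S)=0$.*

The last statement shows that harmonic measure is the right reference measure. When $\Gamma$ is Ahlfors regular, $\omega$ and surface measure have the same null sets [DJ]. In general they do not. The other half of the classical theorem, that a nonzero density vanishes only on a null set, is false for $d\ge3$ even on flat boundaries [BW].

Our second result concerns the Smirnov class. For $G$ monogenic in $\Omega$ define
$$\|G\|_{E^1}=\liminf_{t\to0}\frac1t\int_{\{X\in\Omega:\ t<\rho(X)<2t\}}|G|\,dX,$$
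$$\mathcal N_hG(x)=\sup_{X\in\Omega,\ |X-x|<2M\rho(X)}\frac{\rho(X)|G(X)|}{h(X)} .$$

**Theorem B.** *Assume (H1)–(H3), and let $G$ be monogenic in $\Omega$. The following are equivalent:*

1. $\|G\|_{E^1}<\infty$;
2. $\mathcal N_hG\in L^1(\omega)$;
3. *$G=\mathcal CF$ in $\Omega$ for an analytic measure $F$.*

*In that case $F$ is unique, and $\|G\|_{E^1}\simeq\|\mathcal N_hG\|_{L^1(\omega)}\simeq\|F\|$.*

The exterior assumption cannot be dropped.

**Theorem C.** *For every $d\ge3$ there is a bounded domain satisfying (H1) and (H2) that carries an analytic measure which is not absolutely continuous with respect to $\omega$.*

We do not know whether (H2) can be removed from the absolute continuity statement.

Section 2 collects preliminary facts, and Section 3 contains the two oscillation estimates on which the paper rests. Theorems A and B are proved in Sections 4 and 5. Applications are given in Section 6, and Theorem C is proved in Section 7. The Appendix contains the proof of a standard lemma.

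## 2. Preliminaries

Constants in $\lesssim$ and $\simeq$ depend only on $d$, $\dim\mathcal H$ and the constants in the assumptions. We write $V(x,r)=\omega(B(x,r))$ and $F(\phi)=\int\phi\,dF$.

### 2.1. Harmonic measure and the Doob transform

The facts in this subsection need only (H1) and (H2), see [JK] and [K, Chapter 1]. There are $n>0$ and $\alpha\in(0,1)$ for which the following hold. For $x\in\Gamma$, $r>0$ and $\lambda\ge1$,
$$V(x,\lambda r)\lesssim\lambda^nV(x,r).\tag{2.1}$$
For $X\in\Omega$ with $|X-x|<2M\rho(X)$,
$$V(x,\rho(X))\simeq\rho(X)^{d-2}h(X).\tag{2.2}$$
The kernel $K(X,y)=d\omega^X/d\omega(y)$ is continuous and satisfies
$$0\le K(X,y)\lesssim\Big(\frac{\rho(X)}{|X-y|}\Big)^{\alpha}\frac1{V(y,|X-y|)},\tag{2.3}$$
$$|K(X,y)-K(X,y')|\lesssim\Big(\frac{|y-y'|}{|X-y|}\Big)^{\alpha}\frac1{V(y,|X-y|)}\qquad\text{if }|y-y'|\le\tfrac12|X-y| .\tag{2.4}$$
Finally, suppose that $\Psi$ is continuous on a ball $B(Z,2s)$, harmonic on its intersection with $\Omega$, and $L$-Lipschitz on the rest. Then
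$$|\Psi(X)-\Psi(Y)|\lesssim\Big(\frac{|X-Y|}{s}\Big)^\alpha\Big(\sup_{B(Z,2s)}|\Psi|+Ls\Big),\qquad X,Y\in B(Z,s).\tag{2.5}$$

The Green function, extended by zero, satisfies $\Delta g=\omega-\delta_{X_0}$. Thus $F\mapsto dF/d\omega$ is the boundary form of the Doob transform $f\mapsto f/h$. In $\Omega^-$ the potential of $\omega$ equals that of a point mass at $X_0$. So, apart from this distant pole, the measures $\xi\omega$ with $\xi\in\mathcal H$ behave like analytic measures. They take the place of the constants.

By Fubini's theorem and (2.1), for each fixed $c>0$ and all $s>0$,
$$\int_\Gamma\frac{|F|(B(x,cs))}{V(x,s)}\,d\omega(x)\lesssim\|F\| .\tag{2.6}$$

### 2.2. Test functions and the space $H^1_{at}(\omega)$

For $x\in\Gamma$ and $r>0$ we use two classes of real functions on $\mathbb R^d$ that vanish outside $B(x,r)$.

- $\mathcal T(x,r)$ consists of those $\phi\ge0$ with $|\phi(y)-\phi(z)|\le(|y-z|/r)^\alpha$.
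- $\mathcal T_0(x,r)$ consists of those $\psi$ that are $r^{-1}$-Lipschitz and satisfy $\int\psi\,d\omega=0$.

For $k\in\mathbb Z$ and $J\ge0$ put
$$a_k(x)=\sup_{\phi\in\mathcal T(x,2^k)}\frac{|F(\phi)|}{V(x,2^k)},\qquad \mathcal M_JF=\sup_{k\ge-J}a_k,\qquad\mathcal MF=\sup_{k}a_k .$$
We have $a_k\le\|F\|$ for $k\ge1$. Hence $\mathcal M_JF\in L^1(\omega)$ for every $J$, by (2.6). The next lemma is standard and is proved in the Appendix.

**Lemma 2.1.** (i) $\|\mathcal M(\theta\omega)\|_{L^1(\omega)}\lesssim\|\theta\|_{H^1_{at}(\omega)}$.

(ii) *Let $B_I$ be finitely many balls centred on $\Gamma$, with radii $r_I\in2^{\mathbb Z}$, such that balls of equal radius have bounded overlap. Suppose that $f_I:\mathbb R^d\to\mathcal H$ vanishes outside $B_I$, is $\lambda_I/r_I$-Lipschitz, and has $\int f_I\,d\omega=0$. Then*
$$\Big\|\sum f_I\Big\|_{H^1_{at}(\omega)}\lesssim\Big\|\Big(\sum\lambda_I^2\mathbf 1_{B_I}\Big)^{1/2}\Big\|_{L^1(\omega)} .$$

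### 2.3. Analytic measures

**Lemma 2.2.** (i) *If $F$ is analytic, then $F(\Gamma)=0$.*

(ii) *If $\varphi\in C_c^\infty(\Omega;\mathcal H)$, then $F=\int_\Omega D\varphi(X)\,\omega^X\,dX$ is analytic.*

(iii) *Let $F$ be analytic, $|\xi|=1$ and $u=E*\langle F,\xi\rangle$. In $\Omega^-$ we have*
$$\partial_lu=\sum_{j\ne l}\partial_jE*\langle F,e_je_l\xi\rangle ,$$
*and the vectors $e_je_l\xi$, $j\neq l$, are unit vectors orthogonal to $\xi$.*

*Proof.* (i) At infinity, $\mathcal CF(X)=\mathcal C(X)F(\Gamma)+O(|X|^{-d})$. Also $|\mathcal C(X)\zeta|\simeq|X|^{1-d}|\zeta|$.

(ii) For $Y\in\Omega^-$ the function $\mathcal C(Y-\cdot)$ is harmonic near $\overline\Omega$. Hence $\mathcal CF(Y)=\mathcal C*D\varphi(Y)=\varphi(Y)=0$.

(iii) The function $v=E*F$ satisfies $Dv=0$ in $\Omega^-$. Multiplying by $e_l$ gives $\partial_lv=\sum_{j\ne l}e_le_j\partial_jv$. Take the inner product with $\xi$. For $j\ne l$ the operator $e_je_l$ is orthogonal and skew-adjoint. ∎

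## 3. Oscillation estimates

For a unit vector $\xi\in\mathcal H$, let $P_\xi$ be the orthogonal projection onto $\xi^\perp$, and put
$$A_\xi(x,r)=\sup_{\phi\in\mathcal T(x,r)}\frac{|P_\xi F(\phi)|}{V(x,r)} .$$
We first show that, for any $\xi$, these quantities control the oscillation of an analytic measure modulo $\omega$. We then show that they are square summable, in a weighted sense, if $\xi$ is chosen well.

### 3.1. Cancellation against the harmonic weight

**Proposition 3.1.** *Assume (H1)–(H3), and let $F$ be analytic. For $x\in\Gamma$, $r>0$, $\psi\in\mathcal T_0(x,r)$ and every unit vector $\xi$,*
$$|F(\psi)|\lesssim V(x,r)\sum_{i\ge0}2^{-\alpha i}A_\xi(x,2^ir).$$

*Proof.* The positive and negative parts of $\psi$ belong to $\mathcal T(x,r)$, so $|P_\xi F(\psi)|\le2V(x,r)A_\xi(x,r)$. It remains to estimate $\int\psi\,d\nu$, where $\nu=\langle F,\xi\rangle$.

Put $u=E*\nu$ and fix an integer $N>n+4$. The parameter $t$ will run over $r2^{\mathbb Z}$. We write
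$$\langle X\rangle=r+|X-x|,\qquad\varepsilon(s)=\Big(\frac rs\Big)^\alpha\frac{V(x,r)}{V(x,s)},\qquad w(X,t)=\Big(\frac t{t+\langle X\rangle}\Big)^\alpha\varepsilon(t+\langle X\rangle).$$

**Step 1: harmonic extension.** Let $\Psi=\int K(\cdot,y)\psi(y)\,d\omega(y)$ in $\Omega$, and let $\Psi=\psi$ elsewhere. This function is continuous, has compact support, and satisfies $|\Psi|\le1$.

Since $\int\psi\,d\omega=0$, we may replace $K(X,y)$ by $K(X,y)-K(X,x)$ and apply (2.4) when $|X-x|\ge2r$. Together with (2.5) this gives
$$|\Psi(X)|\lesssim\varepsilon(\langle X\rangle),\qquad|\Psi(X)-\Psi(Y)|\lesssim\Big(\frac{|X-Y|}{\langle X\rangle}\Big)^\alpha\varepsilon(\langle X\rangle)\quad\text{if }|X-Y|<\frac{\langle X\rangle}8.\tag{3.1}$$

**Step 2: smoothing.** Let $\eta_t$ be a smooth radial mollifier supported in $B(0,t)$. Define
$$\Psi_t=\eta_t*\Psi\quad(t\le r),\qquad\Psi_t=\eta_t*\big(\Psi\mathbf 1_{B(x,t)^c}\big)\quad(t>r).$$
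Then $\Psi_t\in C_c^\infty$, $\Psi_t\to\Psi$ uniformly as $t\to0$, and $\Psi_t=0$ for large $t$. By the mean value property, $\Psi_t=\Psi$ where $\operatorname{dist}(X,\Omega^c)>2t$. So $\Psi_t-\Psi_{2t}$, $\Delta\Psi_t$ and $\Delta\Psi_{2t}$ are supported in
$$U_t=\{X:\operatorname{dist}(X,\Omega^c)\le4t\}.$$
Moreover,
$$|\Psi_t-\Psi_{2t}|+t^2|\Delta\Psi_t|+t^2|\Delta\Psi_{2t}|\lesssim w(\cdot,t).\tag{3.2}$$
Indeed, if $t\le\langle X\rangle/32$, the cut-offs have no effect on $B(X,2t)$, and (3.2) follows from the second estimate in (3.1). Otherwise $w(X,t)\simeq\varepsilon(r+t)$, and by the first estimate the functions being mollified are bounded by $C\varepsilon(r+t)$.

**Step 3: reflecting the potential.** Take a smooth partition of unity $\chi_{z,t}$, $z\in t\mathbb Z^d$, with $\operatorname{supp}\chi_{z,t}\subset B(z,dt)$ and $|\nabla^j\chi_{z,t}|\lesssim t^{-j}$. Let $\mathcal Z_t$ be the set of those $z$ with $\operatorname{dist}(z,\Omega^c)\le(d+5)t$. The functions $\chi_{z,t}$, $z\in\mathcal Z_t$, add up to 1 near $U_t$.

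The exterior part of (H1) holds for all radii, because $\Omega$ is bounded. So for $z\in\mathcal Z_t$ we can choose $z^*\in\Omega^-$ with $|z-z^*|\lesssim t$ and $\rho(z^*)\gtrsim t$. Let $p_{z,t}$ be the Taylor polynomial of $u$ at $z^*$ of degree $N-1$. It is harmonic. Put
$$u_t=\sum_{z\in\mathcal Z_t}\chi_{z,t}\,p_{z,t}.$$
Applying Taylor's formula to $E(\cdot-y)$ for $y$ far from $z$, and using the local integrability of $E$ for the other $y$, we get
$$\int\chi_{z,t}|u-p_{z,t}|\,dX\lesssim t^2\int\Big(1+\frac{|y-z|}t\Big)^{2-d-N}d|\nu|(y).$$
Summing over $z$ yields
$$\|u-u_t\|_{L^1(U_t)}\lesssim t^2\|\nu\|.\tag{3.3}$$

For a large constant $C_1$ let
$$O(z,t)=\{X\in\Omega^-:|X-z|\le C_1t,\ \rho(X)\ge t/C_1\},\qquad R(z,t)=\sup_{O(z,t)}|\nabla^Nu| .$$
Let $z'\in\mathcal Z_{t'}$, where $t'\in\{t,2t\}$ and $|z-z'|\le3dt$. By (H3), the base points of $p_{z,t}$ and $p_{z',t'}$ are joined in $O(z,t)$ by a curve of length at most $Ct$. The derivative of a Taylor polynomial of degree $N-1$ with respect to its base point involves only derivatives of order $N$. Therefore
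$$|\nabla^j(p_{z,t}-p_{z',t'})|\lesssim t^{N-j}R(z,t)\quad\text{on }B(z,dt),\qquad j=0,1,2.$$
Subtracting the harmonic polynomial $p_{z,t}$ from $u_t$ and $u_{2t}$, we conclude that
$$|u_t-u_{2t}|+t^2|\Delta u_t|\lesssim t^NR(z,t)\quad\text{on }U_t\cap B(z,dt).\tag{3.4}$$

**Step 4: telescoping.** Let $I(t)=\int u_t\,\Delta\Psi_t\,dX$. It vanishes for large $t$. We have $\int u\,\Delta\Psi_t=-\int\Psi_t\,d\nu$. Hence, by (3.2) and (3.3),
$$\Big|I(t)+\int\Psi_t\,d\nu\Big|\lesssim(t/r)^\alpha\|\nu\| ,$$
and so $I(t)\to-\int\psi\,d\nu$ as $t\to0$. Integration by parts gives
$$I(t)-I(2t)=\int(\Psi_t-\Psi_{2t})\,\Delta u_t+\int(u_t-u_{2t})\,\Delta\Psi_{2t}.$$
Using (3.2) and (3.4) and summing over $t$, we obtain
$$\Big|\int\psi\,d\nu\Big|\lesssim\sum_t\sum_{z\in\mathcal Z_t}w(z,t)\,t^{d-2+N}R(z,t).\tag{3.5}$$

**Step 5: use of the equation.** By Lemma 2.2(iii), for each pair $(z,t)$ there are a point $X\in O(z,t)$, a multi-index $\gamma$ with $|\gamma|=N$, and a unit vector $\zeta\perp\xi$ such that
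$$R(z,t)\lesssim\int\partial^\gamma E(X-y)\,\langle\zeta,dF(y)\rangle .$$
We multiply the kernel by $t^{d-2+N}\zeta$ and cut it off near $X$, which does not change it on $\Gamma$. This gives a smooth function $\Theta_{z,t}:\mathbb R^d\to\xi^\perp$ with
$$t^{d-2+N}R(z,t)\lesssim\int\langle\Theta_{z,t},dF\rangle,\qquad|\Theta_{z,t}(y)|+t|\nabla\Theta_{z,t}(y)|\lesssim\Big(1+\frac{|y-z|}t\Big)^{2-d-N}.$$

By (2.1), $w(z,t)\lesssim(1+|y-z|/t)^{n+2\alpha}w(y,t)$. Since $N>n+4$, the function $\Theta_t=\sum_zw(z,t)\Theta_{z,t}$ satisfies
$$|\Theta_t|+t|\nabla\Theta_t|\lesssim w(\cdot,t).$$
Let $\Theta=\sum_t\Theta_t$. Summing geometric series and using $\alpha<1$, we get
$$|\Theta(y)|\lesssim\varepsilon(\langle y\rangle),\qquad|\Theta(y)-\Theta(y')|\lesssim\Big(\frac{|y-y'|}{\langle y\rangle}\Big)^\alpha\varepsilon(\langle y\rangle)\quad\text{if }|y-y'|\le\frac{\langle y\rangle}2 .$$

Finally, split $\Theta$ with a Lipschitz partition of unity subordinate to $B(x,r)$ and the annuli $B(x,2^ir)\setminus B(x,2^{i-2}r)$, $i\ge1$. In an orthonormal basis of $\xi^\perp$, each coordinate of the $i$-th piece is $C\varepsilon(2^ir)$ times a difference of two elements of $\mathcal T(x,2^ir)$. By (3.5),
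$$\Big|\int\psi\,d\nu\Big|\lesssim\int\langle\Theta,dF\rangle\lesssim\sum_{i\ge0}\varepsilon(2^ir)V(x,2^ir)A_\xi(x,2^ir).$$
Since $\varepsilon(2^ir)V(x,2^ir)=2^{-\alpha i}V(x,r)$, the proposition follows. ∎

### 3.2. The direction of a vector measure

The next statement does not require $F$ to be analytic.

**Proposition 3.2.** *Let $F$ be a finite $\mathcal H$-valued measure on $\Gamma$. There are Borel functions $\Lambda_k\ge0$, $k\in\mathbb Z$, with*
$$\sum_k\int\Lambda_k\,d\omega\lesssim\|F\|,$$
*such that for every $x\in\Gamma$ and $k\in\mathbb Z$ some unit vector $\xi$ satisfies*
$$\Big(\sum_{i\ge0}2^{-\alpha i}A_\xi(x,2^{k+i})\Big)^2\lesssim\Lambda_k(x)\sup_{l\ge k}a_l(x).$$

*Proof.* **Step 1: defects in the triangle inequality.** Consider the $2^d$ grids of half-open cubes
$$2^m\big([0,1)^d+j+(-1)^mb\big),\qquad m\in\mathbb Z,\quad j\in\mathbb Z^d,$$
indexed by $b\in\{0,\frac13\}^d$. Each ball $B(x,2^k)$ lies in a cube $Q_k(x)$ of side $2^{k+3}$ from one of these grids. We use the first such grid in a fixed order.

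For each cube $Q$ choose a unit vector $\xi_Q$ with $F(Q)=|F(Q)|\xi_Q$, and write $\xi_k=\xi_k(x)=\xi_{Q_k(x)}$. For cubes $Q'\subseteq Q$ of the same grid put
$$\mathfrak d(Q',Q)=|F(Q')|-\langle F(Q'),\xi_Q\rangle\ge0 .$$
In a fixed grid, the numbers $m_k=\sum_{\ell(Q)=2^k}|F(Q)|$ are nonincreasing in $k$ and at most $\|F\|$. The sum of $\mathfrak d(Q',Q)$ over all pairs with sides $2^k$ and $2^{k+p}$ equals $m_k-m_{k+p}$. Consequently
$$\sum_{Q'\subseteq Q,\ \ell(Q)=2^p\ell(Q')}\mathfrak d(Q',Q)\le p\|F\| .\tag{3.6}$$

For $i\ge0$ define
$$b_{k,i}(x)=\frac1{V(x,2^k)}\sum_{j\ge0}2^{-\alpha j}\sum_{Q'\subseteq B(x,2^k),\ \ell(Q')=2^{k-j}}\mathfrak d(Q',Q_{k+i}(x)),$$
where $Q'$ belongs to the grid of $Q_{k+i}(x)$. For a fixed $Q'$, the integral of $V(x,2^k)^{-1}$ over $\{x:Q'\subseteq B(x,2^k)\}$ with respect to $\omega$ is bounded, by (2.1). So (3.6), with $p=i+j+3$, gives
$$\sum_k\int b_{k,i}\,d\omega\lesssim(1+i)\|F\| .\tag{3.7}$$

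**Step 2: testing.** Let $\phi\in\mathcal T(x,2^k)$. In the grid of $Q_{k+i}(x)$, let $\phi_j$ be the step function equal to $\inf_{Q'}\phi$ on each cube $Q'$ of side $2^{k-j}$. Then $\phi_j$ increases to $\phi$ uniformly. Telescoping, we can write $\phi=\sum c_{Q'}\mathbf 1_{Q'}$. Here $0\le c_{Q'}\lesssim2^{-\alpha j}$ when $\ell(Q')=2^{k-j}$, and only cubes contained in $B(x,2^k)$ occur. Therefore
$$|F(\phi)|-\langle F(\phi),\xi_{k+i}\rangle\le\sum c_{Q'}\,\mathfrak d(Q',Q_{k+i}(x))\lesssim V(x,2^k)\,b_{k,i}(x).$$
For $v\ne0$ and $|\xi|=1$ we have
$$|P_\xi v|^2\le2|v|\big(|v|-\langle v,\xi\rangle\big),\qquad|v|\,\Big|\frac v{|v|}-\xi\Big|^2=2\big(|v|-\langle v,\xi\rangle\big).$$
Taking $v=F(\phi)$ and the supremum over $\phi$, we obtain, at the point $x$,
$$A_{\xi_{k+i}}(x,2^k)^2\lesssim a_k\,b_{k,i},\qquad a_k\,|\xi_k-\xi_{k+i}|^2\lesssim b_{k,0}+b_{k,i}.\tag{3.8}$$

**Step 3: choice of $\xi$.** Fix $x$ and $k$, and let $m=\sup_{l\ge k}a_l(x)$. We may assume $m>0$. Choose $l\ge0$ to maximise $2^{-\alpha l/2}a_{k+l}$, and call the maximum $\tau$. Then
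$$\tau\le2^{-\alpha l/2}m,\qquad a_{k+i}\le2^{\alpha i/2}\tau\quad(i\ge0).$$
Take $\xi=\xi_{k+l}$ and put
$$B_{k,i,l}=b_{k+i,0}+b_{k+l,0}+b_{k+\min(i,l),\,|i-l|}.$$
We claim that, for all $i\ge0$,
$$A_\xi(x,2^{k+i})^2\lesssim2^{\alpha i}\tau B_{k,i,l}.$$
For $i\le l$ this follows from the first estimate in (3.8). For $i>l$ we write
$$A_\xi(x,2^{k+i})\le A_{\xi_{k+i}}(x,2^{k+i})+2a_{k+i}|\xi_{k+i}-\xi_{k+l}|$$
and use both estimates in (3.8), together with $a_{k+i}^2/a_{k+l}\le2^{\alpha i}\tau$.

By the claim and the Cauchy–Schwarz inequality,
$$\Big(\sum_i2^{-\alpha i}A_\xi(x,2^{k+i})\Big)^2\lesssim m\sum_i2^{-\alpha(i+l)/2}B_{k,i,l}.$$
So we may take $\Lambda_k=\sum_{i,l\ge0}2^{-\alpha(i+l)/2}B_{k,i,l}$. The bound for $\sum_k\int\Lambda_k\,d\omega$ follows from (3.7). ∎

The two propositions together give the following.

**Corollary 3.3.** *Assume (H1)–(H3), and let $F$ be analytic. For $x\in\Gamma$, $k\ge-J$ and $\psi\in\mathcal T_0(x,2^k)$,*
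$$|F(\psi)|\lesssim V(x,2^k)\big(\Lambda_k(x)\,\mathcal M_JF(x)\big)^{1/2}.$$

## 4. Proof of Theorem A

**Averaging operators.** For $k\le1$ take a maximal $2^k$-separated set $\{x_\gamma\}\subset\Gamma$, and put
$$\phi_\gamma=(2-2^{-k}|\cdot-x_\gamma|)_+,\qquad\chi_\gamma=\frac{\phi_\gamma}{\max(1,\sum_{\gamma'}\phi_{\gamma'})}.$$
The $\chi_\gamma$ are $C2^{-k}$-Lipschitz, add up to 1 on $\Gamma$, and satisfy $\omega(\chi_\gamma)\simeq V(x_\gamma,2^k)$. For a measure $\mu$ on $\Gamma$ define
$$T_k\mu=\sum_\gamma c_\gamma(\mu)\chi_\gamma,\qquad c_\gamma(\mu)=\frac{\mu(\chi_\gamma)}{\omega(\chi_\gamma)} .$$
A function $f$ is identified with the measure $f\omega$. The operators $T_k$ are symmetric, fix constants and preserve total mass. By Lemma 2.2(i), $T_1F=0$.

**Decomposition into bumps.** Let $\gamma$ index level $k$ and let $\beta$ index level $k-1$. With $f=T_{k-1}F$, we have on $\Gamma$
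$$T_{k-1}F-T_kF=\sum_\gamma\big(f-c_\gamma(f)\big)\chi_\gamma-\sum_\beta T_k\big(\chi_\beta\,(F-c_\beta(F)\omega)\big).\tag{4.1}$$
Indeed, the first sum is $f-T_kf$ and the second is $T_kF-T_kf$. Every summand has $\omega$-integral zero and vanishes outside the ball $B_I$ of radius $2^{k+3}$ centred at $x_\gamma$ or $x_\beta$, respectively.

The number $c_\gamma(f)$ is a convex combination of neighbouring values $c_{\beta'}(F)$. So a summand of the first kind is a bounded combination of boundedly many products $\chi_\beta\chi_\gamma$, multiplied by vectors $F(\psi)$ with
$$\psi=\frac{\chi_\beta}{\omega(\chi_\beta)}-\frac{\chi_{\beta'}}{\omega(\chi_{\beta'})}.$$
A summand of the second kind is a sum of boundedly many functions $F(\psi)\chi_\gamma$ with
$$\psi=\frac{\chi_\beta}{\omega(\chi_\gamma)}\Big(\chi_\gamma-\frac{\omega(\chi_\beta\chi_\gamma)}{\omega(\chi_\beta)}\Big).$$
For every $x\in B_I\cap\Gamma$, each of these $\psi$ is $C/V(x,2^{k+4})$ times an element of $\mathcal T_0(x,2^{k+4})$. By Corollary 3.3, for $k>-J$ the summands of (4.1) satisfy the hypotheses of Lemma 2.1(ii) with
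$$\lambda_I^2\lesssim\Lambda_{k+4}(x)\,\mathcal M_JF(x)\qquad\text{for all }x\in B_I\cap\Gamma .$$
Lemma 2.1(ii) and the Cauchy–Schwarz inequality now give, for $-J<j\le1$,
$$\|T_{-J}F-T_jF\|_{H^1_{at}(\omega)}\lesssim\|\mathcal M_JF\|_{L^1(\omega)}^{1/2}\Big(\sum_{k\le j+4}\int\Lambda_k\,d\omega\Big)^{1/2}.\tag{4.2}$$

**The maximal function.** Let $k\ge-J$ and $\phi\in\mathcal T(x,2^k)$. By symmetry,
$$F(\phi)=\int\phi\,T_{-J}F\,d\omega+F(\phi-T_{-J}\phi).$$
On $\Gamma$, the function $\phi-T_{-J}\phi$ is bounded by $C2^{-\alpha(k+J)}$ and vanishes outside $B(x,5\cdot2^k)$. Therefore
$$\mathcal M_JF(x)\le\mathcal M(T_{-J}F\,\omega)(x)+C\sum_{k\ge-J}2^{-\alpha(k+J)}\frac{|F|(B(x,5\cdot2^k))}{V(x,2^k)} .$$
We integrate and use Lemma 2.1(i), (2.6), and (4.2) with $j=1$. The result is
$$\|\mathcal M_JF\|_{L^1(\omega)}\lesssim\|\mathcal M_JF\|_{L^1(\omega)}^{1/2}\|F\|^{1/2}+\|F\| .$$
The left side is finite, so it is at most $C\|F\|$. Letting $J\to\infty$, we get
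$$\|\mathcal MF\|_{L^1(\omega)}\lesssim\|F\| .\tag{4.3}$$

**Conclusion.** By (4.2) and (4.3), the sequence $T_{-J}F$ is Cauchy in $H^1_{at}(\omega)$, and its limit $\theta$ has norm at most $C\|F\|$. For continuous $\phi$,
$$\int\phi\,T_{-J}F\,d\omega=F(T_{-J}\phi)\to F(\phi).$$
Hence $F=\theta\omega$. The reverse bound $\|F\|=\|\theta\|_{L^1(\omega)}\le\|\theta\|_{H^1_{at}(\omega)}$ is immediate.

**Null sets.** Suppose that $|F|(S)=0$ for all analytic $F$. Let $S'$ be the intersection of $S$ with a ball of radius $1/4$. Applying Lemma 2.2(ii) with all $\varphi$, we see that the function $X\mapsto\omega^X(S')$ has zero gradient, so it is constant. It tends to 0 at boundary points outside the closure of that ball. Thus $\omega(S')=0$, and hence $\omega(S)=0$. The converse follows from $F=\theta\omega$. ∎

## 5. Proof of Theorem B

**(1) implies (3).** Let $\kappa_t=\min(1,(\rho/t-1)_+)\mathbf 1_\Omega$ and
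$$F_t=D(\kappa_tG)=(D\kappa_t)G.$$
Then $\mathcal CF_t=\kappa_tG$ and $\liminf_{t\to0}\|F_t\|\le\|G\|_{E^1}$. Along a suitable sequence, $F_t$ converges weak\* to a measure $F$ on $\Gamma$ with $\|F\|\le\|G\|_{E^1}$. We have $\mathcal CF=G$ in $\Omega$ and $\mathcal CF=0$ in $\Omega^-$. By (H1), $\Gamma$ has Lebesgue measure zero. So $F=D(G\mathbf 1_\Omega)$, which also proves uniqueness.

**(3) implies (2).** Let $X\in\Omega$, $t=\rho(X)$ and $|X-x|<2Mt$. Choose $X^*\in\Omega^-\cap B(x,t)$ with $\rho(X^*)\ge t/M$, and let $N>n+4$.

The function $\mathcal CF$ vanishes near $X^*$. So in the integral for $G(X)$ we may subtract from the kernel $\mathcal C(\cdot-y)$ its Taylor polynomial of degree $N-1$ at $X^*$. After cutting off near $X$ and $X^*$, we obtain $G(X)=\int\mathcal R(y)\,dF(y)$, where
$$|\mathcal R(y)|+t|\nabla\mathcal R(y)|\lesssim t^{1-d}\Big(1+\frac{|y-x|}t\Big)^{1-d-N}.$$
Splitting $\mathcal R$ over dyadic annuli and using (2.1) and (2.2), we get
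$$|G(X)|\lesssim t^{1-d}V(x,t)\,\mathcal MF(x)\simeq\frac{h(X)}{\rho(X)}\,\mathcal MF(x).$$
Thus $\mathcal N_hG\lesssim\mathcal MF$, and (4.3) gives $\|\mathcal N_hG\|_{L^1(\omega)}\lesssim\|F\|$.

**(2) implies (1).** By (2.2), for $X\in\Omega$,
$$\rho(X)^{d-1}|G(X)|\lesssim\int_{B(X,2\rho(X))}\mathcal N_hG\,d\omega .$$
Integrating over $\{t<\rho<2t\}$ and applying Fubini's theorem gives $\|G\|_{E^1}\lesssim\|\mathcal N_hG\|_{L^1(\omega)}$. ∎

## 6. Applications

Throughout this section we assume (H1)–(H3).

### 6.1. Gradients of harmonic functions

Theorem B, applied to $G=\sum(\partial_jU)e_j$, gives a statement that does not mention Clifford algebras.

**Corollary 6.1.** *For every real harmonic function $U$ in $\Omega$,*
$$\int_\Gamma\ \sup_{X\in\Omega,\ |X-x|<2M\rho(X)}\frac{\rho(X)|\nabla U(X)|}{h(X)}\,d\omega(x)\ \simeq\ \liminf_{t\to0}\frac1t\int_{\Omega\cap\{t<\rho<2t\}}|\nabla U|\,dX .$$

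### 6.2. Domains of finite perimeter

A planar Jordan curve is rectifiable exactly when the derivative of its Riemann map belongs to $H^1$. The following is a counterpart in higher dimensions. Absolute continuity of surface measure with respect to $\omega$, for NTA domains of finite surface area, is due to Badger [Ba].

**Corollary 6.2.** *We have*
$$\operatorname{Per}(\Omega)\simeq\int_\Gamma\ \sup_{0<r\le1}\frac{r^{d-1}}{\omega(B(x,r))}\,d\omega(x),$$
*where both sides may be infinite. If they are finite, the components of $\nabla\mathbf 1_\Omega$ have densities in $H^1_{at}(\omega)$.*

*Proof.* Take $G\equiv\zeta$ with $|\zeta|=1$. The vectors $e_j\zeta$ are orthonormal, so the total variation of $D(\zeta\mathbf 1_\Omega)$ is $\operatorname{Per}(\Omega)$. Hence condition (3) of Theorem B holds exactly when the perimeter is finite. By (H1) and (2.2), $\mathcal N_hG$ is comparable to the supremum in the statement. Now apply Theorems A and B. ∎

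### 6.3. A Rudin–Carleson theorem

We use the duality method of Bishop [Bi2].

**Corollary 6.3.** *Let $S\subset\Gamma$ be compact with $\omega(S)=0$, and let $\epsilon>0$. Every continuous $f:S\to\mathcal H$ extends to a function $G$ that is continuous on $\overline\Omega$, monogenic in $\Omega$, and satisfies $\sup|G|\le(1+\epsilon)\sup_S|f|$.*

*Proof.* Let $\mathcal A\subset C(\Gamma;\mathcal H)$ be the closed span of the functions $\mathcal C(Y-\cdot)\zeta$ with $Y\in\Omega^-$ and $\zeta\in\mathcal H$. By the maximum principle, its elements extend to functions that are continuous on $\overline\Omega$ and monogenic in $\Omega$, with the same supremum.

The annihilator of $\mathcal A$ is the space of analytic measures. By Theorem A, $\|\mu+F\|=\|\mu\|+\|F\|$ whenever $\mu$ is carried by $S$ and $F$ is analytic. So the adjoint of the restriction map $\mathcal A\to C(S;\mathcal H)$ is an isometry. Consequently the restriction maps the open unit ball onto the open unit ball. ∎

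## 7. A counterexample: proof of Theorem C

We ignore the normalisation of the diameter, which can be restored by a dilation.

### 7.1. The domain

We define a family of closed cubes, called *cells*. The first generation tiles $(-1,1)^d$. It consists of the dyadic cubes of side $2^{-j}$ that fill the layer
$$1-2^{1-j}\le|y|_\infty\le1-2^{-j},\qquad j\ge1.$$
Given a cell $W$, use coordinates in which $W=[-8,8]^d$. Its children are the dyadic cubes of side $2^{-j}$ that fill the layer
$$1+2^{-j}\le|y|_\infty\le1+2^{1-j},\qquad j\ge1.$$
They tile $\frac14W\setminus\frac18W$. We call $\frac18W$ the *core* of $W$ and $\Sigma(W)=W\setminus\operatorname{int}\frac14W$ its *shell*. Let $\Omega$ be the union of all shells.

Shells that touch have comparable sizes, and those touching $\Sigma(W)$ cover its $c\,\ell(W)$-neighbourhood. The cores are disjoint from $\Omega$. Hence $\Omega$ is open, and $\rho\simeq\ell(W)$ on $\Sigma(W)$.

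From any cell we can *ascend* to a touching sibling of twice the size or, from a layer with $j=1$, to the parent. Sizes grow geometrically along this chain, which passes through all ancestors of the cell. Starting from a tiny cell near a boundary point, we obtain:

$(*)$ For $x\in\Gamma$ and $0<r\le1$, the ball $B(x,r)$ contains a cell $W$ with $\ell(W)\simeq r$.

The shell and the core of this cell verify (H1).

To verify (H2), let $X\in\Sigma(W)$ and $Y\in\Sigma(W')$ be as in that condition. If $\rho(X)>2\lambda t$, the segment from $X$ to $Y$ will do. Otherwise both cells have size comparable to $t$, with constants depending on $\lambda$. If one contains the other, an ascending chain of bounded length joins them.

If neither contains the other, they lie in distinct siblings $W_1\supseteq W$ and $W_1'\supseteq W'$, where cells of the first generation count as siblings. Either $W_1=W$, or $W\subset\frac14W_1$ and then $\ell(W_1)\lesssim|X-Y|$. The same holds for $W_1'$. So $W_1$ and $W_1'$ have size comparable to $t$ and are reached by ascending chains of bounded length. They are joined through boundedly many touching siblings, as in any Whitney decomposition of the inside or outside of a cube.

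A curve through the corresponding shells proves (H2). In particular, the facts of Subsection 2.1 hold in $\Omega$.

### 7.2. Localised analytic measures

Fix a unit vector $\zeta\in\mathcal H$. For a cell $W$ of side $\ell$, let $x_W\in\Gamma$ be a vertex of its core. Choose $\chi_W\in C_c^\infty(\frac12W)$ with $\chi_W=1$ on $\frac13W$ and $|\Delta\chi_W|\lesssim\ell^{-2}$. Define
$$\phi_W(y)=V(x_W,\ell)\,\ell^{2-d}\int K(X,y)\,\Delta\chi_W(X)\,dX .$$
This function is continuous on $\Gamma$. The measure $\phi_W\zeta\omega$ is analytic, by Lemma 2.2(ii) with $\varphi$ a multiple of $D(\chi_W\zeta)$. In particular $\int\phi_W\,d\omega=0$. By (2.3),
$$|\phi_W(y)|\lesssim\Big(\frac\ell{\ell+|y-x_W|}\Big)^\alpha\frac{V(x_W,\ell)}{V(y,\ell+|y-x_W|)} .\tag{7.1}$$

Let $v(X)=\omega^X(\Gamma\cap W)$. This is the harmonic function with boundary values $\chi_W$, so $v-\chi_W\in H^1_0(\Omega)$ and
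$$\int_\Omega v\,\Delta\chi_W=-\int_\Omega|\nabla v|^2.$$
Extended by $\chi_W$ outside $\Omega$, the function $v$ has compact support, has zero gradient almost everywhere off $\Omega$, and equals 1 on the core. Sobolev's inequality gives $\int_\Omega|\nabla v|^2\gtrsim\ell^{d-2}$. Hence
$$\Big|\int_{\Gamma\cap W}\phi_W\,d\omega\Big|\gtrsim V(x_W,\ell).\tag{7.2}$$

### 7.3. A singular part

Let $\mathcal P$ be the set of probability measures $\theta\omega$ such that $\theta>0$ is continuous and $(\theta-1)\zeta\omega$ is analytic. It contains $\omega$.

Fix $\theta\omega\in\mathcal P$. For small $r$, take a maximal $4r$-separated set $\{x_j\}\subset\Gamma$ and cells $W_j\subset B(x_j,r)$ as in $(*)$. These cells are disjoint. For signs $s_j=\pm1$ put
$$\theta_r=\sum_js_j\,\theta(x_j)\,\phi_{W_j}.$$
We need three properties of these functions.

*(a) We have $|\theta_r|\le C_0\theta$ for small $r$, with $C_0$ independent of $\theta$.* By (7.1), $\sum_j|\phi_{W_j}(y)|\lesssim1$, and the terms with $|x_j-y|>\sqrt r$ contribute $O(r^{\alpha/2})$. The claim follows because $\theta$ is continuous and positive.

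*(b) We have $\theta_r\omega\to0$ weak\* as $r\to0$.* Let $\psi\in C(\Gamma)$ have harmonic extension $\Psi$. Since $\int\Delta\chi_W=0$,
$$\Big|\int\psi\,\phi_W\,d\omega\Big|\lesssim V(x_W,\ell)\operatorname*{osc}_{W\cap\Omega}\Psi .$$
The function $\Psi$ is uniformly continuous, and $\sum_jV(x_j,r)\lesssim1$.

*(c) For small $r$ and a suitable choice of signs, $\|\theta_r\|_{L^1(\omega)}\gtrsim1$.* The average of $|\int_{\Gamma\cap W_j}\theta_r\,d\omega|$ over all signs is at least $\theta(x_j)|\int_{\Gamma\cap W_j}\phi_{W_j}\,d\omega|$. Summing over $j$ and using (7.2), we bound the average of $\|\theta_r\|_{L^1(\omega)}$ from below by
$$c\sum_j\theta(x_j)V(x_j,r)\gtrsim\int\theta\,d\omega=1.$$

By (a), the measure $(\theta+\theta_r/(2C_0))\omega$ belongs to $\mathcal P$. So there is $c_0>0$ such that each element of $\mathcal P$ is a weak\* limit of elements of $\mathcal P$ at norm distance at least $c_0$ from it.

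We finish with a category argument in the manner of Namioka [N]. The weak\* closure $\overline{\mathcal P}$ is compact, and $(\nu-\omega)\zeta$ is analytic for every $\nu\in\overline{\mathcal P}$. Suppose that all such $\nu$ were absolutely continuous with respect to $\omega$. Since $L^1(\omega)$ is separable, countably many closed norm balls of radius $c_0/3$ would cover $\overline{\mathcal P}$. These balls are weak\* closed. By Baire's theorem, one of them would contain a nonempty relatively weak\* open subset of $\overline{\mathcal P}$.

That subset meets $\mathcal P$, so it contains two measures at distance at least $c_0$, which is a contradiction. Hence $(\nu-\omega)\zeta$ has a nonzero singular part for some $\nu\in\overline{\mathcal P}$. ∎

## 8. Appendix: proof of Lemma 2.1

(i) Let $a$ be an atom associated with $B=B(x_0,r)$. On $2B$, the function $\mathcal M(a\omega)$ is bounded by the Hardy–Littlewood maximal function of $a$ with respect to $\omega$. Its integral over $2B$ is therefore bounded, by the $L^2$ maximal theorem. For $x\notin2B$, cancellation gives
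$$\mathcal M(a\omega)(x)\lesssim\Big(\frac r{|x-x_0|}\Big)^\alpha\frac1{V(x_0,|x-x_0|)},$$
and the integral of the right side outside $2B$ is bounded.

(ii) We follow the level set argument of [CMS]. If $r_I\le r_{I'}$, then
$$\Big|\int\langle f_I,f_{I'}\rangle\,d\omega\Big|\lesssim\lambda_I\lambda_{I'}\frac{r_I}{r_{I'}}\,\omega(B_I),$$
and the integral vanishes unless the balls meet. By Schur's test, every subfamily satisfies
$$\Big\|\sum f_I\Big\|_{L^2(\omega)}^2\lesssim\sum\lambda_I^2\,\omega(B_I).\tag{8.1}$$

Let $\mathcal S=(\sum\lambda_I^2\mathbf 1_{B_I})^{1/2}$ and $O_m=\{\mathcal S>2^m\}$. Assign each $I$ with $\lambda_I>0$ to the class $\mathcal I_m$, where $m$ is the largest integer such that $\omega(B_I\cap O_m)>\frac12\omega(B_I)$. Choose disjoint balls $B_j$ from $\mathcal I_m$ whose triples contain all the balls of $\mathcal I_m$. Then $\sum_j\omega(B_j)\le2\omega(O_m)$, and
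$$\sum_{I\in\mathcal I_m}\lambda_I^2\,\omega(B_I)\le2\int_{\bigcup_j3B_j\setminus O_{m+1}}\mathcal S^2\,d\omega\lesssim4^m\omega(O_m).$$

Group the $f_I$, $I\in\mathcal I_m$, according to a ball $3B_j$ containing $B_I$. The sum over each group is a multiple of an atom. By (8.1) and the Cauchy–Schwarz inequality,
$$\Big\|\sum_{I\in\mathcal I_m}f_I\Big\|_{H^1_{at}(\omega)}\lesssim2^m\omega(O_m).$$
Summing over $m$ completes the proof. ∎
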